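# Exact constraints on fluctuations and correlations of conserved charges in Polyakov-loop quark mean field models

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive constraints on conserved-charge susceptibilities that hold for every parameter set of the Polyakov chiral SU(3) quark mean field (PCQMF) model. They remain true for arbitrary mesonic and Polyakov-loop potentials, with or without the fermion vacuum term. At $\mu_B=0$ and $\chi_{11}^{BS}<0$, the second-order susceptibilities obey the sharp bound
$$\chi_2^Q\le 2\left(\chi_{11}^{BQ}+\chi_{11}^{QS}\right)-3\,\chi_{11}^{BQ}\chi_{11}^{QS}/\chi_{11}^{BS}.$$
Published continuum lattice values exceed it at all nine tabulated temperatures from 135 to 175 MeV, by about four to six standard deviations up to 160 MeV. No refit of such a model can therefore reproduce the second-order tensor across the crossover. At fourth order we obtain a family of lower bounds. Without vector couplings it includes the isospin bound $\chi_4^I/\chi_2^I\ge 3/(2\pi^2)$, which weakly coupled QCD violates. For separate mesonic and Polyakov potentials and no vector coupling, the 94 components through eighth order depend on at most 35 numbers at each temperature. At finite density we find a region of the equation of state that is forbidden to all orders in the chemical potentials. Under heavy-ion conditions the models require $\mu_S/|\mu_Q|\le 8$ at leading order, whereas the lattice values give $8.9(2)$ at 155 MeV.

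## I. Introduction

The QCD transition at vanishing baryon chemical potential is a crossover [1]. Fluctuations of baryon number $B$, electric charge $Q$ and strangeness $S$ probe the carriers of these charges, and their second-order cumulants are known in the continuum limit to a few percent [2]. Polyakov-loop quark models [3,4] are calibrated against such data and then used at densities that the lattice cannot reach.

The model calculations have grown steadily in scope. Chatterjee and Mohan computed susceptibilities through sixth order in the Polyakov quark meson (PQM) model [5]. Singh and Kumar obtained the diagonal susceptibilities through eighth order and all fourth-order off-diagonal correlators in the PCQMF model, with and without the vacuum term and at finite $\mu_B$ [6]. Sarkar, Deb and Varma evaluated cross-correlations along the freeze-out curve in the Polyakov Nambu–Jona-Lasinio (PNJL) model [7]. Each of these works treats a few parameter sets numerically.

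Certain discrepancies recur. The model value of $\chi_2^Q$ is too small below the crossover [5,6], and the $ud$ correlator is poorly described [8]. Both are attributed to missing pion fluctuations [9,10]. Several fourth-order correlators also approach the Stefan-Boltzmann (SB) limit from the wrong side [6]. These comparisons leave open whether other potentials, temperature-dependent couplings or vector interactions could restore agreement. For two flavors, Ferroni and Koch showed that medium-dependent vector couplings can indeed fit the second-order data [11].

We show that for $2+1$ flavors no such repair exists within the model class of Sec. II. The proof uses the mass dependence of the chemical potential at which a quark flavor has zero net density. Fukushima found an approximate, mass-independent formula for this quantity [12]. We prove that the exact value increases with the mass, and convert this ordering into an inequality between observables. To our knowledge, that inequality and the other constraints below are new. All derivations are analytic, and the numbers quoted are arithmetic on published tables.

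Section II defines the models and establishes the properties of the quark loop. Sections III and IV treat zero and finite density. Section V discusses pions, the vacuum term and the limits of the results, and Sec. VI summarizes. The Appendix proves the inequality needed at fourth order.

## II. Model and formalism

### A. Thermodynamic potential

Chemical potentials are measured in units of $T$ and densities in units of $T^3$. In terms of flavors, $\mu_Q=\mu_u-\mu_d$ and $\mu_S=\mu_d-\mu_s$. One flavor with $x=m^*/T$ contributes to $p/T^4$ the term
$$
q(x,\mu)=\frac1{\pi^2}\int_x^\infty d\epsilon\,\rho_x(\epsilon)\,\ln(N_-N_+),\qquad \rho_x=\epsilon\sqrt{\epsilon^2-x^2}. \tag{1}
$$
Here
$$
N_-=1+\alpha z+\beta t z^2+tz^3,\qquad N_+=1+\beta z+\frac{\alpha}{t}z^2+\frac{z^3}{t}, \tag{2}
$$
with $z=e^{-\epsilon}$, $t=e^{3\mu}$, $\alpha=3\Phi e^{\mu}$ and $\beta=3\bar\Phi e^{-\mu}$. We write the Polyakov loops as $\Phi=X-Y$ and $\bar\Phi=X+Y$.

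The scaled pressure $P=p/T^4$ is the stationary value of
$$
\mathcal P=\sum_f q(x_f,\mu_f^*)-\mathcal V(\varphi,X,Y)+\sum_f\left[\frac{\omega_f^2}{2G_f}+\lambda\omega_f^4\right]+\frac{\omega_0^2}{2G_0}, \tag{3}
$$
where $\mu_f^*=\mu_f-\omega_f-\omega_0$ and the scalar fields $\varphi$ fix the masses $x_f$.

The potential $\mathcal V$ is any smooth function that is even in $Y$, symmetric under $u\leftrightarrow d$, and has no explicit dependence on the $\mu_f$. The vector couplings $G_f$, $G_0$ and $\lambda$ are nonnegative, and the $G_f$ may depend on $\varphi$, respecting the same $u\leftrightarrow d$ symmetry. A vanishing $G$ means that the corresponding field is absent. All of these may depend arbitrarily on $T$.

The PCQMF model of Ref. [6] has this form. Its mesonic potential, Polyakov potential and vacuum term all belong to $\mathcal V$. Its vector self-interaction separates by flavor, because
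$$\omega^4+6\omega^2\rho^2+\rho^4=\tfrac12\left[(\omega+\rho)^4+(\omega-\rho)^4\right].$$
It therefore has $G_0=0$, $G_f\propto g_v^2$ and $\lambda=2g_4/g_v^4$. Equation (3) also covers the PQM model and the local PNJL model without a cutoff on the thermal integral.

### B. Gap equations and susceptibilities

We consider solutions with $\Phi,\bar\Phi>0$ and $0\le m_{u,d}^*\le m_s^*$. At zero chemical potentials the solution is taken to be symmetric, with $Y=\omega_f=\omega_0=0$, $x_u=x_d\equiv x_l$ and $X\le1$.

Under charge conjugation the fields $e=(\varphi,X)$ are even and the variables $o=(\mu_f,Y,\omega_f,\omega_0)$ are odd. The odd fields thus respond at first order in $\mu$, and the even fields at second order (see, e.g., Ref. [10]).

At zero chemical potentials we assume stability in the usual sense:

- The matrix $H=-\partial_e^2\mathcal P$ is positive definite.
- The quadratic part of $\mathcal P$ in $o$ is positive definite. Equivalently, the grand potential is minimal along imaginary $Y$ and $\omega$, and the susceptibility matrix is positive.

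The generalized susceptibilities are $\chi_{ijk}^{BQS}=\partial_{\mu_B}^i\partial_{\mu_Q}^j\partial_{\mu_S}^kP$. We also use the flavor matrix $\chi_{fg}=\partial n_f/\partial\mu_g$ and its inverse $\Gamma_{fg}=\partial\mu_f/\partial n_g$.

### C. Properties of the quark loop

Let $n(x,\mu)=\partial_\mu q$ at fixed $\Phi$ and $\bar\Phi$. Three properties of this function are needed.

**(i) The density increases strictly with $\mu$.** The $N_\pm$ are polynomials in $e^{\mp\mu}$ with positive coefficients. Each $\partial_\mu^2\ln N_\pm$ is therefore a variance, and is positive.

**(ii) If $\mu>0$ and $\alpha\ge\beta$, then $n>0$.** Since $\partial_\mu\ln N_\mp=\mp\partial_\epsilon\ln N_\mp$, an integration by parts gives
$$
n=\frac1{\pi^2}\int_x^\infty d\epsilon\,\rho_x'(\epsilon)\,\ln\frac{N_-}{N_+},\qquad \rho_x'>0. \tag{4}
$$
From Eq. (2),
$$
N_--N_+=(\alpha-\beta)z+\left(\beta t-\frac\alpha t\right)z^2+\left(t-\frac1t\right)z^3. \tag{5}
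$$
For $z<1<t$ and $\alpha\ge\beta$, this is at least $z^2[\alpha(1-1/t)+\beta(t-1)]>0$.

**(iii) If $\bar\Phi>\Phi$, the density has a single zero $\mu_0(x)$. This zero increases strictly with $x$ and obeys**
$$
0<\mu_0(x)<\tfrac12\ln(\bar\Phi/\Phi). \tag{6}
$$

At $\mu=0$, Eq. (5) equals $(\alpha-\beta)(z-z^2)<0$, so $n<0$. At $\mu=\frac12\ln(\bar\Phi/\Phi)$ we have $\alpha=\beta$, so $n>0$ by (ii). With (i), this proves uniqueness and Eq. (6). The approximate formula of Ref. [12] is thus a strict upper bound.

To prove monotonicity, take $x_1<x_2$ and set $\mu=\mu_0(x_2)$. Then $t>1$ and $\beta>\alpha$. Multiplying out $N_-N_+$ and differentiating gives
$$
h(\epsilon)\equiv\partial_\mu\ln(N_-N_+)=\frac{z^3\,W(2\cosh\epsilon)}{N_-N_+},
$$
$$
W(w)=(\alpha-\beta)(w^2-2)+2\left(\beta t-\frac\alpha t\right)w+3\left(t-\frac1t\right)+\beta^2t-\frac{\alpha^2}{t}. \tag{7}
$$
The quadratic $W$ has a negative leading coefficient and $W(0)>0$, so it has exactly one positive root. Since $n(x_2,\mu)=0$, the function $h$ changes sign exactly once, from positive to negative, at some $\epsilon_*>x_2$.

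Let $R=\rho_{x_2}/\rho_{x_1}$, extended by zero for $\epsilon<x_2$. This ratio is nondecreasing. Using $n(x_2,\mu)=0$ again,
$$
\pi^2R(\epsilon_*)\,n(x_1,\mu)=\int_{x_1}^\infty d\epsilon\,\rho_{x_1}\,[R(\epsilon_*)-R(\epsilon)]\,h(\epsilon)>0. \tag{8}
$$
Property (i) then gives $\mu_0(x_1)<\mu_0(x_2)$. Equation (8) is the standard sign-change argument of total positivity [13].

Near $\mu=Y=0$ we write
$$
n=D(x)\,[\mu-\nu(x)Y]+\text{cubic terms},\qquad D=\partial_\mu^2q>0. \tag{9}
$$
Equations (4) and (5) show that $\nu>0$. Since $\mu_0=\nu Y+O(Y^3)$, property (iii) implies
$$
\nu_s\ge\nu_l>0,\qquad \nu_f\equiv\nu(x_f). \tag{10}
$$
For $D^{(4)}=\partial_\mu^4q$ at $\mu=Y=0$ and $0<X\le1$, the Appendix proves
$$
D\le1,\qquad D^{(4)}\ge\frac6{\pi^2}D. \tag{11}
$$

## III. Results at $\mu_B=0$

### A. Second-order susceptibilities

Isospin symmetry leaves four independent second-order susceptibilities [2]. We take them to be $\chi_2^Q$ and
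$$
A=\chi_{11}^{BQ},\qquad K=\chi_{11}^{QS},\qquad C=-\chi_{11}^{BS}.
$$
Our main result is that every model of Sec. II satisfies, at every temperature with $C>0$,
$$
\boxed{\;5A+C+K\;\le\;\chi_2^Q\;\le\;2(A+K)+\frac{3AK}{C}\;} \tag{12}
$$
The left inequality is the familiar sign $\chi_{ud}\le0$. The right inequality is the new constraint.

The even fields do not contribute to $P$ at second order. By Eq. (9), the quadratic part of Eq. (3) is
$$
\mathcal P_2=\sum_f\left[\frac{D_f}{2}(\mu_f^*-\nu_fY)^2+\frac{\omega_f^2}{2G_f}\right]+\frac{\omega_0^2}{2G_0}+\frac\kappa2Y^2. \tag{13}
$$
The constant $\kappa$ collects all remaining $Y^2$ terms. It is the only place where the shape of $\mathcal V$ enters, and stability requires $\kappa>0$.

The linearized gap equations are
$$
n_f=D_f(\mu_f^*-\nu_fY),\quad \omega_f=G_fn_f,\quad \omega_0=G_0\sum_gn_g,\quad \kappa Y=\sum_g\nu_gn_g. \tag{14}
$$
Solving them for $\mu_f$ gives
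$$
\Gamma_{fg}=\left(\frac1{D_f}+G_f\right)\delta_{fg}+G_0+\frac{\nu_f\nu_g}{\kappa}. \tag{15}
$$
All vector couplings cancel in the difference of the two off-diagonal elements. Equation (10) fixes the sign of what remains:
$$
\Gamma_{us}-\Gamma_{ud}=\frac{\nu_l(\nu_s-\nu_l)}{\kappa}\ge0. \tag{16}
$$
Adding up quarks therefore raises the strange-quark chemical potential at least as much as the down-quark one.

It remains to express Eq. (16) through observables. The change of basis gives
$$
\begin{aligned}
J\equiv\chi_{uu}-\chi_{ud}&=2\chi_2^Q-A-K, & \chi_{us}&=C-K,\\
\chi_{uu}+\chi_{ud}&=9A+2C+K, & \chi_{ss}&=2K+C.
\end{aligned} \tag{17}
$$
The determinant of the isoscalar block is
$$\Delta=(\chi_{uu}+\chi_{ud})\chi_{ss}-2\chi_{us}^2=9[2AK+C(A+K)].$$
Inversion yields $\Gamma_{us}=-\chi_{us}/\Delta$ and $\Gamma_{ud}=\frac12(\chi_{ss}/\Delta-1/J)$. Hence
$$
\Gamma_{us}-\Gamma_{ud}=\frac{3}{J\Delta}\left[3AK+2C(A+K)-C\chi_2^Q\right]. \tag{18}
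$$
Both $J$ and $\Delta$ are positive, so Eq. (16) gives the upper bound.

For the lower bound, note that Eq. (15) is a positive diagonal matrix plus a positive semidefinite matrix with equal $u$ and $d$ rows. By the Woodbury identity, its inverse is a diagonal matrix minus another such semidefinite matrix. Thus $\chi_{ud}=5A+C+K-\chi_2^Q\le0$.

The upper bound is saturated for $m_s^*=m_l^*$ and in the limit $\kappa\to\infty$, where the Polyakov loop does not respond. In the SB limit both ends of Eq. (12) equal $2/3$.

### B. Comparison with lattice data

Table I evaluates the upper bound on the continuum results of Ref. [2]. We use the first error quoted there. The second error is a common shift of the temperature scale, which does not affect a relation valid at every $T$. The values of $\chi_2^Q$ are those published for aspect ratio $LT=4$.

**Table I.** Lattice values from Table II of Ref. [2] and the upper bound of Eq. (12). The excess is $\chi_2^Q$ minus the bound, with errors added in quadrature. The last column adds them linearly, which is the largest error that any correlation can produce.

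| $T$ (MeV) | $A$ | $C$ | $K$ | $\chi_2^Q$ | Bound | Excess | Linear error |
|---|---|---|---|---|---|---|---|
| 135 | 0.0114(5) | 0.0197(15) | 0.0576(13) | 0.285(4) | 0.238 | 0.047(11) | 0.022 |
| 140 | 0.0140(4) | 0.0251(7) | 0.0655(10) | 0.312(4) | 0.269 | 0.043(7) | 0.015 |
| 145 | 0.0172(4) | 0.0345(8) | 0.0760(12) | 0.342(4) | 0.300 | 0.042(7) | 0.014 |
| 150 | 0.0204(4) | 0.0469(10) | 0.0883(12) | 0.374(5) | 0.333 | 0.041(7) | 0.014 |
| 155 | 0.0235(4) | 0.0616(14) | 0.1018(14) | 0.404(5) | 0.367 | 0.037(8) | 0.015 |
| 160 | 0.0261(4) | 0.0775(20) | 0.1160(16) | 0.433(5) | 0.401 | 0.032(8) | 0.015 |
| 165 | 0.0280(3) | 0.0938(22) | 0.1300(18) | 0.458(5) | 0.432 | 0.026(8) | 0.015 |
| 170 | 0.0288(2) | 0.1097(24) | 0.1434(20) | 0.476(4) | 0.457 | 0.019(7) | 0.013 |
| 175 | 0.0281(3) | 0.1244(30) | 0.1553(26) | 0.489(4) | 0.472 | 0.017(9) | 0.015 |

The data exceed the bound at every temperature. For $T\le160$ MeV the excess is about four to six standard deviations, and at least twice the linear error. Equation (12) contains neither $T$ nor any model parameter. Rescaling the temperature, or refitting separately at each temperature, therefore cannot remove the conflict.

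For $G_0=0$, as in the PCQMF model, the exclusion does not need the assumption $\kappa>0$. The data have $\chi_{ud}<0$, which implies $\chi_{ss}J>\Delta$ and hence $\Gamma_{ud}>0$. Equation (15) then forces $\kappa>0$.

The bound cannot be lowered at the physical values of $A$, $K$ and $C$. At 155 MeV it is approached for $\kappa\to\infty$ with $G_f=0$, $G_0=0.357$, $D_l=0.609$ and $D_s=0.284$. These values are attainable, because $D$ covers $(0,1]$ at $X=1$ and $\mathcal V$ can be chosen to select any masses.

### C. Complete fourth-order tensor

For a direction $\mu=(\mu_u,\mu_d,\mu_s)$, define
$$\chi_4[\mu]=\sum_{f,g,h,k}\chi_{fghk}\,\mu_f\mu_g\mu_h\mu_k,\qquad n_f=\sum_g\chi_{fg}\mu_g.$$
On the plane $\sum_f\nu_fn_f=0$, every model of Sec. II obeys
$$
\chi_4[\mu]\ge\frac6{\pi^2}\sum_fn_f^4. \tag{19}
$$
Without vector couplings, the stronger bound
$$
\chi_4[\mu]\ge\frac6{\pi^2}\sum_fn_f\,\mu_f^3 \tag{20}
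$$
holds on the same plane. For $G_0=0$ the plane is itself observable, since Eq. (15) turns its equation into $\Gamma_{ud}(n_u+n_d)+\Gamma_{us}n_s=0$. Both bounds are equalities for free massless quarks.

Let $o_1$ be the linear solution of Eq. (14). The cubic correction to the odd fields does not affect $P$ at fourth order, because $\mathcal P_2$ is stationary at $o_1$. The even fields shift by $H^{-1}s$, where $s=\frac12\partial_e\partial_o^2\mathcal P[o_1,o_1]$. The full fourth-order tensor is therefore
$$
\chi_4[\mu]=\partial_o^4\mathcal P[o_1,o_1,o_1,o_1]+12\,s^TH^{-1}s. \tag{21}
$$
The last term is nonnegative. On the chosen plane $Y$ vanishes at first order. The first term then reduces to $\sum_f(D_f^{(4)}\mu_f^{*4}+24\lambda\omega_f^4)$, and $n_f=D_f\mu_f^*$. Equation (11) gives
$$
\chi_4[\mu]\ge\frac6{\pi^2}\sum_fD_f\,\mu_f^{*4}=\frac6{\pi^2}\sum_f\frac{n_f^4}{D_f^3}. \tag{22}
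$$
Using $D_f\le1$ proves Eq. (19). Setting $\mu_f^*=\mu_f$ proves Eq. (20).

The isospin direction $\mu=(\frac12,-\frac12,0)$ always lies in the plane. Its susceptibilities are $\chi_2^I=J/2$ and
$$
\chi_4^I=\chi_4^Q-\tfrac32\left(\chi_{22}^{BQ}+2\chi_{121}^{BQS}+\chi_{22}^{QS}\right)+\tfrac5{16}\left(\chi_4^B+4\chi_{31}^{BS}+6\chi_{22}^{BS}+4\chi_{13}^{BS}+\chi_4^S\right). \tag{23}
$$
Without vector couplings, Eq. (20) becomes
$$
\chi_4^I/\chi_2^I\ge\frac3{2\pi^2}. \tag{24}
$$
The isospin kurtosis can thus never fall below its SB value. This is an exact counterpart of the approach from above observed in Ref. [6].

QCD approaches the limit from the other side. For three massless flavors, gauge coupling $g$, $\mu_u=-\mu_d=\tau$ and $\mu_s=0$, the weak-coupling pressure is [14]
$$
P=\text{const}+\left(1-\frac{g^2}{2\pi^2}\right)\left(\tau^2+\frac{\tau^4}{2\pi^2}\right)+\frac{2g^3}{3\pi}\left(\frac32+\frac{\tau^2}{\pi^2}\right)^{3/2}+O(g^4\ln g).
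$$
It follows that
$$
\chi_4^I-\frac3{2\pi^2}\chi_2^I=-\frac{\sqrt6}{4\pi^5}\,g^3+O(g^4\ln g), \tag{25}
$$
which is negative for small $g$. Models without vector couplings therefore also fail at asymptotically high temperature.

### D. Higher orders

We now drop the vector fields and take $\mathcal V=V(x_u,x_d,x_s)+U(X,Y)$ with arbitrary $V$ and $U$. The PCQMF model at $g_v=0$ has this form once the dilaton is eliminated by its gap equation. At fixed $T$, order $2j$ of the tensor then introduces at most
$$
d_j=\left\lfloor\frac{(j+2)^2}4\right\rfloor+j+1 \tag{26}
$$
new numbers. Isospin symmetry alone would allow $(j+1)^2$.

To see this, expand $V$ and $U$ about the solution at $\mu=0$. Assign weight one to $Y$, and weight two to the shifts of $x_u+x_d$, $x_u-x_d$, $x_s$ and $X$. On the solution, a monomial of weight $2j$ is $O(\mu^{2j})$.

By stationarity, the derivative of $P$ with respect to the coefficient of a monomial equals minus that monomial. For $j\ge3$, such a coefficient changes neither the solution at $\mu=0$ nor the leading response of the fields. The part of $P$ of degree $2j$ is consequently
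$$
P_{2j}=P_{2j}^{<}-V_j-U_j,\qquad j\ge3. \tag{27}
$$
Here $P_{2j}^<$ depends only on coefficients of lower weight. The terms $V_j$ and $U_j$ are the weight-$2j$ parts of the potentials, evaluated on the leading response.

The polynomial $V_j$ has degree $j$ in three variables and is even in $x_u-x_d$, so it has $\lfloor(j+2)^2/4\rfloor$ coefficients. The polynomial $U_j$ has $j+1$. The same count applies to the weight-four coefficients that enter Eq. (21). At weight two, the gap equations trade the linear coefficients for $x_l$, $x_s$ and $X$, and $\kappa$ is the fourth number. This proves Eq. (26).

**Table II.** Number of susceptibilities at each order.

| Order | 2 | 4 | 6 | 8 | Total |
|---|---|---|---|---|---|
| All components | 6 | 15 | 28 | 45 | 94 |
| After isospin symmetry | 4 | 9 | 16 | 25 | 54 |
| New numbers, at most | 4 | 7 | 10 | 14 | 35 |

Through eighth order, the attainable tensors thus have codimension at least 19 among isospin-symmetric tensors. In particular, the twelve fourth-order off-diagonal correlators of Ref. [6] are not independent. Together with the three diagonal ones, they involve only seven new numbers.

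## IV. Results at finite $\mu_B$

### A. A forbidden region of the equation of state

Property (iii) is not restricted to small chemical potentials. For $G_0=0$ it gives, at any temperature and density,
$$
n_d\le0\le n_s\ \text{ and }\ \mu_d>0\quad\Longrightarrow\quad\mu_S\le0. \tag{28}
$$
This holds on every branch of the gap equations, stable or not. It allows any $g_v$ and any mass splitting from the isovector field $\delta$ that keeps $m_d^*\le m_s^*$.

The vector gap equation reads $n_f=\omega_f/G_f+4\lambda\omega_f^3$, so $\omega_f$ has the sign of $n_f$. The hypotheses then give $\mu_d^*\ge\mu_d>0$ and $\mu_s^*\le\mu_s$. If $\Phi\ge\bar\Phi$, property (ii) would give $n_d>0$. Hence $\bar\Phi>\Phi$, and properties (i) and (iii) yield
$$
\mu_d\le\mu_d^*\le\mu_0(x_d)\le\mu_0(x_s)\le\mu_s^*\le\mu_s. \tag{29}
$$
This is Eq. (28).

The lattice equation of state enters the forbidden region. For $n_d=n_s=0$ and small $n_u>0$, it has $\mu_d=\Gamma_{ud}n_u>0$ and $\mu_S=(\Gamma_{ud}-\Gamma_{us})n_u>0$. At 155 MeV the central values are $\Gamma_{ud}=0.446$ and $\Gamma_{us}=0.357$.

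### B. Heavy-ion conditions

Heavy-ion collisions impose $n_s=0$ and $n_Q/n_B=r<1/2$. Then $n_u=(1+r)n_B$ and $n_d=(2-r)n_B$. To leading order in $\mu_B$, the relation $\mu_f=\sum_g\Gamma_{fg}n_g$ gives
$$
\mu_Q=-\frac{(1-2r)\,n_B}{J},\qquad \mu_S=\frac{(2-r)\,n_B}{J}-3n_B(\Gamma_{us}-\Gamma_{ud}). \tag{30}
$$
For $n_B>0$, Eq. (16) therefore requires
$$
\frac{\mu_S}{|\mu_Q|}\le\frac{2-r}{1-2r}, \tag{31}
$$
which equals 8 at $r=0.4$. The 155 MeV entries of Table I give $8.9(2)$. A model of this class cannot reproduce both $\mu_S/\mu_B$ and $\mu_Q/\mu_B$ there, even at the smallest $\mu_B$.

## V. Discussion

Equation (12) measures how much physics beyond the mean field is needed. An added pion gas contributes an amount $\Pi$ to $\chi_2^Q$ and nothing to $A$, $K$ or $C$. At 155 MeV, the two sides of Eq. (12) then require
$$
0.037(8)\le\Pi\le0.123(6). \tag{32}
$$
The upper limit is unchanged if a kaon gas is added as well, since kaons contribute equally to $\chi_2^Q$ and $K$.

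An ideal pion gas has $\Pi\ge x^2K_2(x)/\pi^2\ge(2-x^2/2)/\pi^2$, where $x=m_\pi/T$ and $K_2$ is the Bessel function. The last step follows from $(x^2K_2)'=-x^2K_1\ge-x$. For $m_\pi=140$ MeV this gives $\Pi\ge0.16$. Adding free pions of physical mass therefore overshoots the allowed window.

The vacuum term is part of $\mathcal V$, so it cannot relax any of the bounds. At given masses and Polyakov loop, it enters Eq. (21) only through $H$, and its effect on the $\sigma$ curvature can be written exactly.

Expanding Eq. (1) in powers of $z$ produces terms $x^2K_2(nx)\cosh n\mu$. Bessel's equation then gives $D=\partial_x^2q-(3/x)\partial_xq$. We combine this with the $\sigma$ gap equation of the PCQMF grand potential $\Omega$. In the notation of Ref. [6], with dilaton $\chi$ and $g_\sigma=g_s/\sqrt2$, the result at zero chemical potentials is
$$
\begin{aligned}
\frac{\partial^2\Omega}{\partial\sigma^2}={}&-2k_0\chi^2+8k_1\zeta^2+4k_3\chi\zeta-\frac{3h_x\chi^2}{\chi_0^2\sigma}-2g_\sigma^2T^2D_l\\
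&+\frac{8d\,\chi^4}{3\sigma^2}-\frac{3g_\sigma^4\sigma^2}{\pi^2}.
\end{aligned} \tag{33}
$$
The last term is the vacuum term and is absent in the no-sea variant. The term before it comes from the scale-breaking logarithm.

Let $y=\sigma^2/\sigma_0^2$ and set $\chi=\chi_0$. Relative to $y=1$, the vacuum term adds $3.37\times10^5\,(1-y)$ MeV$^2$ to the curvature. In the no-sea set of Ref. [6], which has $d=0.182$, the logarithm adds $3.36\times10^5\,(1-y)/y$ MeV$^2$. In the set with the sea, which has $d=0.002$, it adds only $7\times10^3\,(1-y)/y$ MeV$^2$.

The no-sea set thus contains a stiffening term that exceeds the omitted one by a factor of about $1/y$. Comparing the two sets does not isolate the Dirac sea. This suggests why Ref. [6] finds a sharper crossover with the sea, contrary to PQM results [5,15]. Equation (33) concerns a single curvature, however, and does not prove an ordering of peak heights.

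Our results depend on the form of Eqs. (1) and (3). They do not cover momentum-dependent masses, the thermal cutoffs used in Ref. [7], potentials with explicit $\mu$ dependence, or further flavor structure in the vector interaction. Calculations with mesonic fluctuations [9,16] also lie outside the class.

## VI. Summary and outlook

We have extended the analysis of conserved-charge fluctuations in the PCQMF model from two parameter sets to all of them, and to arbitrary potentials. The second-order tensor obeys the sharp bound (12), which the lattice data violate across the crossover. The deficit in $\chi_2^Q$ found in earlier calculations can therefore be removed only at the cost of an off-diagonal correlator.

The fourth-order tensor obeys Eqs. (19) and (20). For separate potentials and no vector coupling, the higher orders follow the counting rule (26). At finite density the models satisfy Eq. (28) to all orders and Eq. (31) at leading order.

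These constraints do not fix pseudocritical temperatures or peak positions, which still require numerical solutions. They do indicate what an improved model must contain. It needs a contribution that makes $\Gamma_{ud}$ exceed $\Gamma_{us}$. If that contribution is a pion gas, Eq. (32) limits its size from both sides.

## Appendix: Proof of Eq. (11)

At $\mu=Y=0$ both $N_\pm$ equal $N=(1+z)(1+cz+z^2)$, with $c=3X-1$. Let $b=\partial_\epsilon^2\ln N>0$, and let primes denote $\epsilon$ derivatives. Then
$$
D=\frac2{\pi^2}\int_x^\infty\rho_x\,b\,d\epsilon,\qquad D^{(4)}=\frac2{\pi^2}\int_x^\infty\rho_x\,b''\,d\epsilon. \tag{A1}
$$
Since $N\le(1+z)^3$, integration by parts gives
$$
\int_0^\infty\epsilon^2b\,d\epsilon=2\int_0^\infty\ln N\,d\epsilon\le\frac{\pi^2}2,\qquad \int_0^\infty\epsilon^2b''\,d\epsilon=2\int_0^\infty b\,d\epsilon=3. \tag{A2}
$$
Together with $\rho_x\le\epsilon^2$, the first relation proves $D\le1$. The two relations also show that $E=b''-6b/\pi^2$ satisfies $\int_0^\infty\epsilon^2E\,d\epsilon\ge0$.

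We show below that $E$ changes sign once, from negative to positive, at some $\epsilon_*$. The ratio $R=\rho_x/\epsilon^2$, extended by zero below $x$, is nondecreasing. Hence
$$\int_x^\infty\rho_xE\,d\epsilon\ge R(\epsilon_*)\int_0^\infty\epsilon^2E\,d\epsilon\ge0,$$
which is the second inequality of Eq. (11).

Set $w=2\cosh\epsilon$ and $u=w+c$, so that $\partial_\epsilon^2=(w^2-4)\partial_w^2+w\partial_w$. Then $b=b_1+b_2$, with
$$
b_1=\frac1{w+2},\quad b_2=\frac{cw+4}{u^2},\quad b_1''=b_1-6b_1^2,\quad b_2''=b_2-6b_2^2+\frac{12}{u^2}. \tag{A3}
$$
Introduce $s=w-2>0$, $\theta=3X\in(0,3]$ and $\gamma=\theta+1$. Clearing denominators gives
$$
F(s)\equiv\tfrac16(s+4)^2u^4E=\eta M(s)-L(s),\qquad \eta=\frac16\left(1-\frac6{\pi^2}\right)\in\left(\frac1{16},\frac1{15}\right), \tag{A4}
$$
where
$$
M=(s+4)(s+\gamma)^2\left[\theta s^2+8\theta s+\gamma(\gamma+8)\right],
$$
$$
L=(s+\gamma)^4+(s+4)^2\left[(c^2-2)s^2+4\gamma(c-1)s+2\gamma^2\right].
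$$
The coefficients of $s^k$ are as follows.

| $k$ | $M_k$ | $L_k$ |
|---|---|---|
| 5 | $\theta$ | $0$ |
| 4 | $\theta(2\theta+14)$ | $\theta(\theta-2)$ |
| 3 | $\theta^3+27\theta^2+67\theta+9$ | $12\theta^2-16\theta-12$ |
| 2 | $14\theta^3+114\theta^2+154\theta+54$ | $56\theta^2-48\theta-72$ |
| 1 | $\gamma^2(\theta^2+50\theta+81)$ | $4\gamma(\theta^2+22\theta-27)$ |
| 0 | $4\gamma^3(\gamma+8)$ | $\gamma^2(\gamma^2+32)$ |

All $M_k$ are positive. Thus $F_k>0$ if $M_k>16L_k$, and $F_k<0$ if $15L_k>M_k$. This gives the following signs.

- $F_5>0$. Also $F_4>0$, because $M_4-16L_4=\theta(46-14\theta)$.
- $F_3>0$ for $\theta\le12/5$. Here $M_3-16L_3=\theta^3-165\theta^2+323\theta+201$ is concave, with end values $201$ and $39.624$.
- $F_2>0$ for $\theta\le2$. Here $M_2-16L_2=14\theta^3-782\theta^2+922\theta+1206$ is concave, with end values $1206$ and $34$.
- $F_2<0$ for $\theta\ge12/5$. Here $15L_2-M_2=-14\theta^3+726\theta^2-874\theta-1134$ increases from $756.624$.
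- $F_1<0$ for $\theta\ge2$. Here $(15L_1-M_1)/\gamma=-\theta^3+9\theta^2+1189\theta-1701$ increases from $705$.
- $F_0<0$, because $15L_0-M_0=\gamma^2(11\gamma^2-32\gamma+480)>0$.

On each of the intervals $(0,2]$, $[2,12/5]$ and $[12/5,3]$, only one coefficient has undetermined sign. All higher coefficients are positive and all lower ones are negative. By Descartes' rule of signs, $F$ has exactly one positive root, where it passes from negative to positive. This completes the proof.

## References

[1] Y. Aoki, G. Endrődi, Z. Fodor, S. D. Katz and K. K. Szabó, Nature **443**, 675 (2006).

[2] D. Bollweg *et al.* (HotQCD Collaboration), Phys. Rev. D **104**, 074512 (2021), arXiv:2107.10011.

[3] K. Fukushima, Phys. Lett. B **591**, 277 (2004); C. Ratti, M. A. Thaler and W. Weise, Phys. Rev. D **73**, 014019 (2006).

[4] B.-J. Schaefer, M. Wagner and J. Wambach, arXiv:0910.5628.

[5] S. Chatterjee and K. A. Mohan, arXiv:1201.3352; arXiv:1108.2941.

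[6] D. Singh and A. Kumar, arXiv:2606.09310.

[7] A. Sarkar, P. Deb and R. Varma, arXiv:2612.31941.

[8] S. Mukherjee, M. G. Mustafa and R. Ray, arXiv:hep-ph/0609249; S. K. Ghosh, T. K. Mukherjee, M. G. Mustafa and R. Ray, arXiv:0710.2790.

[9] M. Cristoforetti, T. Hell, B. Klein and W. Weise, arXiv:1002.2336.

[10] R. D. Pisarski and V. V. Skokov, arXiv:1604.00022.

[11] L. Ferroni and V. Koch, arXiv:1003.4428.

[12] K. Fukushima, arXiv:0901.0783.

[13] S. Karlin, *Total Positivity* (Stanford University Press, 1968).

[14] J. I. Kapusta and C. Gale, *Finite-Temperature Field Theory: Principles and Applications* (Cambridge University Press, 2006); A. Vuorinen, Phys. Rev. D **68**, 054017 (2003).

[15] V. Skokov, B. Friman, E. Nakano, K. Redlich and B.-J. Schaefer, Phys. Rev. D **82**, 034029 (2010).

[16] W.-j. Fu, J. M. Pawlowski and F. Rennecke, arXiv:1808.00410.
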